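\documentclass[english]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{A tight removal lemma for Kneser graphs by sampling random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that at least $\eps\binom nk$ members must be deleted from a family of $k$-subsets of $\{1,\dots,n\}$ to make it intersecting. For $k=pn$ with $p<1/2$ fixed, Friedgut and Regev proved that the family contains a proportion $\delta>0$ of all pairs of disjoint $k$-sets, where $\delta$ does not depend on $n$. Their bound on $1/\delta$ is of tower type. We show that the true dependence is polynomial and determine the exponent: the best possible bound is $\delta=\eps^{C+o(1)}$ with $C=\log(4p^2)/\log(4p(1-p))$. More generally, we determine the optimal exponent in the removal lemma for $h$ pairwise disjoint sets, for all $h\geq 2$ and $p<1/h$.
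\end{abstract}

\section{Introduction}

Let $h\geq 2$, $k\geq 1$ and $n\geq hk$ be integers. An \emph{$h$-matching} is an ordered $h$-tuple of pairwise disjoint $k$-subsets of $[n]=\{1,\dots,n\}$. Up to order, the $2$-matchings are the edges of the Kneser graph, whose independent sets are the intersecting families.

For a family $\cF$ of $k$-subsets of $[n]$, let $\delta_h(\cF)$ be the proportion of $h$-matchings that have all their members in $\cF$. Let $\eps_h(\cF)\binom nk$ be the least number of sets whose deletion from $\cF$ leaves no $h$-matching. A union bound gives $\delta_h(\cF)\leq h\eps_h(\cF)$, and a removal lemma is an estimate in the other direction. For $0<p<1/h$, define $\delta_{h,p}(\eps)$ as the infimum of $\delta_h(\cF)$ over all $n$, all $1\leq k\leq pn$ and all $\cF$ with $\eps_h(\cF)\geq \eps$.

Removal lemmas go back to Ruzsa and Szemer\'edi \cite{rs}. Their usual proofs rely on regularity arguments and give bounds of tower type, as does Fox's improved proof \cite{fox} of the graph removal lemma. One case in which the true dependence is known is Green's arithmetic triangle removal lemma \cite{green} in vector spaces over a fixed prime field. There, Fox and Lov\'asz \cite{foxlovasz} proved a polynomial bound with the optimal exponent.

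For Kneser graphs, Das and Tran \cite{dastran} obtained a removal lemma for families whose size is close to that of a largest intersecting family. Friedgut and Regev \cite{fr} treated arbitrary families with $k=pn$, and used their result to settle a conjecture of Dinur and Friedgut \cite{df} on intersecting juntas. Their proof follows \cite{fox} and gives a bound of tower type. Lifshitz \cite{lifshitz} extended the removal lemma to $h$-matchings and further hypergraphs, again using regularity. When $k$ is small compared to $n$, Haviv and Parnas \cite{hp} gave efficient algorithms for testing whether a family is intersecting, provided that $\eps$ is not too small in terms of $k/n$.

These results left open how $\delta_{h,p}(\eps)$ depends on $\eps$. To our knowledge, no bound better than tower type was known, even for $h=2$. In this paper we show that the dependence is polynomial, and we find the exponent for all $h$ and $p$. All logarithms are natural. Put
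$$\Lambda_h(p)=\log\frac1{hp}+(h-1)\log\frac{h-1}{h(1-p)}\qquad\text{and}\qquad C_h(p)=1+\frac{h-1}{\Lambda_h(p)}\log\frac{1-p}{p}.$$
Here $\Lambda_h(p)$ is $h$ times the relative entropy of a coin of bias $1/h$ with respect to a coin of bias $p$, so it is positive for $p<1/h$.

\begin{theo}\label{thm1}
Let $h\geq 2$ and $0<p<1/h$ be fixed. Then, as $\eps\to 0$,
$$\delta_{h,p}(\eps)=\eps^{C_h(p)+o(1)}.$$
\end{theo}

For Kneser graphs this reads as follows.

\begin{coro}\label{coro2}
Let $0<p<1/2$ and $C>\frac{\log(4p^2)}{\log(4p(1-p))}$. Then there is $c>0$ such that for all $1\leq k\leq pn$ and $\eps>0$, every family of $k$-subsets of $[n]$ that spans less than a proportion $c\eps^C$ of the edges of the Kneser graph can be made intersecting by deleting fewer than $\eps\binom nk$ sets. This is false for every $C<\frac{\log(4p^2)}{\log(4p(1-p))}$.
\end{coro}

For example, $C_2(1/4)=4.81\ldots$ and $C_2(1/3)=6.88\ldots$. As $p\to 0$, the exponent $C_h(p)$ tends to $h$, and as $p\to 1/h$ it tends to infinity. Corollary \ref{coro2} also shows that, for all $k\leq pn$, examining $O(\eps^{-C})$ random pairs of disjoint sets distinguishes intersecting families from families with $\eps_2(\cF)\geq\eps$, with one-sided error. Friedgut and Regev also proved a removal lemma for tensor powers of a fixed graph, which we do not address here.

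Our approach loosely resembles the sampling argument of Fox and Sauermann \cite{fs} for Erd\H{o}s-Ginzburg-Ziv constants. They consider a set with few progressions through each point and intersect it with a random hyperplane. Progressions are thinned out faster than points, so after a deletion step an extremal bound can be applied inside the hyperplane. Random subspaces play a similar part in \cite{foxlovasz}. We sample instead a partition of $[n]$ into $h$ almost equal parts. The extremal problem inside a partition is trivial, because any choice of one set from each part is a matching. In place of their comparison of survival probabilities, we use an entropy inequality which limits what the partition retains about a matching once one of its members is given. This yields Theorem \ref{thm3}, proved in Section \ref{sect2}. In Section \ref{sect3}, we use random linear equations and deletion to prove Theorem \ref{thm4}, and then deduce Theorem \ref{thm1}.

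\begin{theo}\label{thm3}
Let $h\geq 2$, $0<p<1/h$ and $\eta>0$. Then there is $c>0$ such that $\delta_h(\cF)\geq c\cdot\eps_h(\cF)^{C_h(p)+\eta}$ for all $1\leq k\leq pn$ and every family $\cF$ of $k$-subsets of $[n]$.
\end{theo}

\begin{theo}\label{thm4}
Let $h\geq 2$, $0<p<1/h$ and $\eta>0$. If $\eps>0$ is sufficiently small and $n$ is sufficiently large in terms of $\eps$, then some family $\cF$ of $\lfloor pn\rfloor$-subsets of $[n]$ has $\eps_h(\cF)\geq\eps$ and $\delta_h(\cF)\leq \eps^{C_h(p)-\eta}$.
\end{theo}

\section{Proof of Theorem \ref{thm3}}\label{sect2}

From now on, $m=h-1$. We first prove an entropy inequality for a single element of $[n]$, then extend it to all elements, and finally apply it to a random partition. We need the following elementary estimate.

\begin{lem}\label{lem-elem}
Let $s>1$, let $c_1,\dots,c_m$ be positive numbers with sum $1$, and put $x=m(c_1\dotsm c_m)^{1/m}$. Then $x\leq 1$ and
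$$1-\sum_{l=1}^m c_l^s\geq (1-m^{1-s})\,x^{2s}.$$
\end{lem}

\begin{proof}
The AM-GM inequality gives $x\leq 1$, and we may assume $m\geq 2$. Let $J(c)=\int_0^1(1-t+tc)^{s-2}\,dt$, so that $1-c^{s-1}=(s-1)(1-c)J(c)$. For $0\leq t\leq 1$, superadditivity of the geometric mean and AM-GM give
$$x\left(1-t+\frac tm\right)\leq 1-t+\frac{tx}{m}\leq \prod_{l=1}^m(1-t+tc_l)^{1/m}\leq 1-t+\frac tm.$$
Use the lower bound if $s\geq 2$ and the upper bound if $s<2$. Together with H\"older's inequality, this shows $\prod_l J(c_l)^{1/m}\geq x^{\max(s-2,0)}J(1/m)$. Applying AM-GM to each $1-c_l=\sum_{j\neq l}c_j$ gives $\prod_l(1-c_l)^{1/m}\geq (1-1/m)x$. One more application of AM-GM yields
$$1-\sum_l c_l^s=(s-1)\sum_l c_l(1-c_l)J(c_l)\geq (s-1)\left(1-\frac1m\right)J(1/m)\,x^{\max(s,2)}=(1-m^{1-s})\,x^{\max(s,2)}.$$
Since $\max(s,2)\leq 2s$, the lemma follows.
\end{proof}

Consider the alphabet $\Omega=\{(l,0): 0\leq l\leq m\}\cup\{(l,1):1\leq l\leq m\}$. Later, the letter $(l,b)$ will say that an element lies in part $l$ of a partition, and $b$ will indicate whether the element is covered by a matching. Define three maps on $\Omega$ by
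$$\alpha(l,b)=lb,\qquad \beta(l,b)=l,\qquad \chi(l,b)=\min(l,1).$$
For probability measures $\nu$ and $\mu$ on $\Omega$, write $D=D(\nu\|\mu)$ for their relative entropy, and $D_\beta$ and $D_\chi$ for the relative entropies of their images under $\beta$ and $\chi$. We call $\mu$ \emph{$\gamma$-good} if
\begin{equation}\label{eq-good}
D_\beta+mD_\chi\leq (1-\gamma)D
\end{equation}
for every probability measure $\nu=f\mu$ whose density $f$ is a function of $\alpha$. The condition on $f$ says that $f$ is constant on the letters $(l,0)$. By continuity, it suffices to check \eqref{eq-good} for positive $f$. In that case, for $s>0$ and any positive function $\psi$ on $\Omega$, Jensen's inequality applied to $\E_\nu\log(\psi^s/f)$ gives
\begin{equation}\label{eq-gibbs}
s\,\E_\nu\log\psi\leq D+\log\E_\mu\psi^s.
\end{equation}

For $0<\kappa<1/h$, put $q=\kappa/(1-\kappa)$ and $z=1-mq\in(0,1)$. Let $\mu_\kappa$ be the measure giving weight $q$ to each letter $(l,1)$ and weight $z/h$ to each letter $(l,0)$. Finally, let
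$$\gamma(\kappa)=\frac{\Lambda_h(\kappa)}{\log(1/q)},\qquad\text{so that}\qquad C_h(\kappa)=1+\frac m{\gamma(\kappa)}.$$

\begin{lem}\label{lem-letter}
For $0<\kappa<1/h$, we have $0<\gamma(\kappa)<1$, and the measure $\mu_\kappa$ is $\gamma(\kappa)$-good.
\end{lem}

\begin{proof}
Write $\mu=\mu_\kappa$ and $y_0=\mu(\beta\neq 0)=1-z/h=\frac{m}{h(1-\kappa)}$. Then $\Lambda_h(\kappa)=\log(y_0^h/(mq))$, so $q<y_0^h/m<1$. Hence $0<\gamma(\kappa)<1$, and $s=1/(1-\gamma(\kappa))>1$ satisfies
$$q=(y_0^h/m)^s.$$
Let $\nu=f\mu$, where $f$ is a positive function of $\alpha$. Put $y=\nu(\beta\neq 0)$ and $c_l=\nu(\beta=l)/y$ for $1\leq l\leq m$, and define $x$ as in Lemma \ref{lem-elem}. Also put $u=y/y_0$ and $v=(1-y)/(1-y_0)$. Then $D_\beta+mD_\chi=\E_\nu\log\phi(\beta)$, where $\phi(0)=v^h$ and $\phi(l)=mc_lu^h$ for $l\geq 1$. Under $\nu$, the $h$ letters $(l,0)$ are equally likely, so on these letters we can replace $\phi$ by its geometric mean. Thus
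$$D_\beta+mD_\chi=\E_\nu\log\psi,\qquad\text{where}\quad\psi(l,1)=mc_lu^h\quad\text{and}\quad\psi(l,0)=vu^mx^{m/h}.$$
By \eqref{eq-gibbs}, it suffices to prove $\E_\mu\psi^s\leq 1$. In view of the formula for $q$, this is the inequality
\begin{equation}\label{eq-goal}
1-y^{hs}\sum_l c_l^s\geq z\,(vu^m)^s\,x^{sm/h}.
\end{equation}

Let $A=1-y_0^{hs}>0$ and $B=y_0^{hs}(1-m^{1-s})\geq 0$. Note that $A+B=1-mq=z$. For positive variables $U$ and $V$, consider
$$P(U,V)=\bigl(y_0U+(1-y_0)V\bigr)^{hs}-(y_0U)^{hs}=hs(1-y_0)V\int_0^1\bigl(y_0U+t(1-y_0)V\bigr)^{hs-1}dt.$$
By the integral formula and H\"older's inequality, $\log P$ is a convex function of $(\log U,\log V)$. Furthermore, $P$ is homogeneous of degree $hs$, with $P(1,1)=A$ and $\partial_VP(1,1)=hs(1-y_0)=sz$. Comparing $\log P$ with its tangent plane gives
$$1-y^{hs}=P(u,v)\geq A\,u^{hs}(v/u)^{sz/A}.$$
Lemma \ref{lem-elem} gives $y^{hs}(1-\sum_l c_l^s)\geq B\,u^{hs}x^{2s}$. We add these two inequalities and apply AM-GM with weights $A/z$ and $B/z$, obtaining
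$$1-y^{hs}\sum_l c_l^s\geq z\,u^{hs}(v/u)^{s}x^{2sB/z}=z\,(vu^m)^s\,x^{2sB/z}.$$
Finally,
$$B=y_0^{hs}-1+z\leq \left(1-\frac zh\right)^h-1+z\leq \binom h2\frac{z^2}{h^2}\leq\frac{mz}{2h}.$$
As $x\leq 1$, this proves \eqref{eq-goal}.
\end{proof}

We say that two measures on $\Omega$ are \emph{$\zeta$-close} if their weights differ by at most $\zeta$ on each letter.

\begin{lem}\label{lem-stable}
Let $0<p<1/h$ and $0<\gamma<\gamma(p)$. Then there is $\zeta>0$ such that every probability measure that is $\zeta$-close to $\mu_\kappa$ for some $0<\kappa\leq p$ is $\gamma$-good.
\end{lem}

\begin{proof}
We first deal with small $\kappa$. Fix an integer $S\geq h/(1-\gamma)$. If $\kappa_0\in(0,p)$ and $\zeta$ are small enough, then every $\mu$ that is $\zeta$-close to $\mu_\kappa$ with $\kappa\leq\kappa_0$ satisfies $\mu(l,0)\geq 1/(2h)$ and $\mu(l,1)\leq (2h)^{-S}$ for all $l$. For such a measure, put $w_l=\mu(\beta=l)$ and $z'=\mu(\alpha=0)$. The polynomial
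$$\Bigl(\sum_{l=0}^m w_lg_l\Bigr)^S-\sum_{l=1}^m\mu(l,1)g_l^S$$
in $g_0,\dots,g_m$ has non-negative coefficients. At $(1,\dots,1)$, its value is $z'$ and its derivative with respect to $g_l$ is $S\mu(l,0)$. By weighted AM-GM, for positive $g_l$ it is therefore at least $z'G^S$, where $G=\prod_{l=0}^m g_l^{\mu(l,0)/z'}$.

Given $\nu=f\mu$ with $f$ a positive function of $\alpha$, take $g_l=\nu(\beta=l)/w_l$, and set $\psi(l,1)=g_l$ and $\psi(l,0)=G$. Then $\E_\nu\log\psi=D_\beta$ and $\E_\mu\psi^S\leq(\sum_l w_lg_l)^S=1$. So \eqref{eq-gibbs} gives $D_\beta\leq D/S$. Since $\chi$ is a function of $\beta$, we have $D_\chi\leq D_\beta$, and \eqref{eq-good} follows.

Now let $\kappa_0\leq\kappa\leq p$. As a function of $\lambda=\log\frac{1-\kappa}{\kappa}$, the quantity $\Lambda_h(\kappa)$ equals $\lambda+h\log(1+e^{-\lambda})$ plus a constant. It is thus convex, vanishes at $\lambda=\log m\geq 0$, and is positive for larger $\lambda$. It follows that $\gamma(\kappa)=\Lambda_h(\kappa)/\lambda$ is non-decreasing in $\lambda$ for $\lambda>\log m$. Hence $\mu_\kappa$ is $\gamma(p)$-good by Lemma \ref{lem-letter}.

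To pass to nearby measures, we use the perturbation argument of Holley and Stroock \cite{hs}. For a positive function $f$ and a map $\varphi$ on $\Omega$, let
$$\Ent_\mu(f\mid\varphi)=\inf_g\ \E_\mu\bigl[f\log(f/g)-f+g\bigr],$$
where $g$ ranges over the positive functions of $\varphi$. Write $\Ent_\mu(f)$ when $\varphi$ is constant. The infimum is attained at $g=\E_\mu[f\mid\varphi]$, and it equals $D-D_\varphi$ when $\E_\mu f=1$. By homogeneity, $\mu$ is $\gamma$-good if and only if
$$(m+\gamma)\Ent_\mu(f)\leq \Ent_\mu(f\mid\beta)+m\Ent_\mu(f\mid\chi)$$
for all positive functions $f$ of $\alpha$. The expression $f\log(f/g)-f+g$ is non-negative. So if each weight of $\mu$ changes by a factor between $(1+\xi)^{-1}$ and $1+\xi$, then so does each of these three entropies. Choose $\xi>0$ with $(1+\xi)^2(m+\gamma)\leq m+\gamma(p)$. The weights of $\mu_\kappa$ are bounded away from zero for $\kappa_0\leq\kappa\leq p$, so the lemma holds for all sufficiently small $\zeta$.
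\end{proof}

If a random variable $Y$ takes values in a specified finite set $\mathcal{Y}$, its \emph{deficiency} is $\Delta(Y)=\log|\mathcal{Y}|-H(Y)$, where $H$ denotes Shannon entropy. This is the relative entropy of $Y$ with respect to the uniform distribution on $\mathcal Y$. For a random word with a fixed multiset of letters, we take $\mathcal Y$ to be the set of all arrangements of that multiset. The maps $\alpha$, $\beta$ and $\chi$ act on words letter by letter.

\begin{lem}\label{lem-words}
Let $p$, $\gamma$ and $\zeta$ be as in Lemma \ref{lem-stable}. There is a constant $K=K(h,\zeta)$ with the following property. Let $\omega\in\Omega^N$ be a random arrangement of a fixed multiset, whose empirical distribution $\mu^*$ is $(\zeta/2)$-close to $\mu_\kappa$ for some $0<\kappa\leq p$. Suppose that the probability of an arrangement depends only on its image under $\alpha$. Then
$$\Delta(\beta(\omega))+m\Delta(\chi(\omega))\leq (1-\gamma)\Delta(\omega)+K.$$
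\end{lem}

\begin{proof}
Choose a uniformly random order of the $N$ positions, independently of $\omega$, and reveal the letters in this order. When $r$ positions remain, let $\nu^{(r)}$ be the distribution of the next letter given the order and the revealed letters. Let $\mu^{(r)}$ be the empirical distribution of the $r$ remaining letters. It is determined by the revealed letters, and it would be the distribution of the next letter if the arrangement were uniform. The chain rule for relative entropy gives
$$\Delta(\omega)=\sum_{r=1}^N\E\, D(\nu^{(r)}\|\mu^{(r)}).$$
Let $\varphi\in\{\beta,\chi\}$. The image of $\mu^{(r)}$ under $\varphi$ is determined by the images of the revealed letters. Given only these images and the order, the distribution of the image of the next letter is a conditional expectation of the image of $\nu^{(r)}$. So the chain rule for $\varphi(\omega)$ and convexity of relative entropy give
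$$\Delta(\varphi(\omega))\leq\sum_{r=1}^N\E\, D_\varphi(\nu^{(r)}\|\mu^{(r)}).$$

Given $\alpha(\omega)$, the order and the revealed letters, the remaining letters of the form $(l,0)$ are arranged uniformly in the remaining positions where $\alpha(\omega)$ vanishes. Hence $\nu^{(r)}$ is proportional to $\mu^{(r)}$ on these letters, and its density with respect to $\mu^{(r)}$ is a function of $\alpha$. By Lemma \ref{lem-stable}, inequality \eqref{eq-good} holds for this pair whenever $\mu^{(r)}$ is $(\zeta/2)$-close to $\mu^*$.

For every value of $\omega$, the last $r$ letters form a uniformly random sample from the fixed multiset. By Hoeffding's inequality for sampling without replacement \cite{hoeffding}, the frequency of a given letter in this sample deviates from its mean by more than $\zeta/2$ with probability at most $2e^{-\zeta^2r/2}$. So $\mu^{(r)}$ fails to be $(\zeta/2)$-close to $\mu^*$ with probability at most $4he^{-\zeta^2r/2}$. In that case we still have $D_\beta+mD_\chi\leq h\log r$, because all non-zero weights of $\mu^{(r)}$ are at least $1/r$. Summing over $r$ proves the lemma with $K=4h^2\sum_{r\geq 1}e^{-\zeta^2r/2}\log r$.
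\end{proof}

We are now ready for the sampling argument.

\begin{proof}[Proof of Theorem \ref{thm3}]
Define $\gamma\in(0,\gamma(p))$ by $1+m/\gamma=C_h(p)+\eta$, and take $\zeta$ and $K$ from Lemmas \ref{lem-stable} and \ref{lem-words}. Let $\eps=\eps_h(\cF)$. We may assume $\eps>0$, so that $\delta_h(\cF)>0$. By adjusting $c$ to cover finitely many cases, we may also assume $n\geq 4/\zeta$.

Fix $n_1,\dots,n_h\in\{\lfloor n/h\rfloor,\lceil n/h\rceil\}$ with sum $n$, and note that $n_j\geq k$. A \emph{frame} for an $h$-matching $X=(X_1,\dots,X_h)$ is an ordered partition $W=(W_1,\dots,W_h)$ of $[n]$ with $|W_j|=n_j$ and $X_j\subseteq W_j$ for all $j$. We will consider a random pair $(X,W)$ consisting of a matching and a frame. The deficiency of a tuple of its components is taken with respect to all values that this tuple has on such pairs, whether or not the matching lies in $\cF$. Permutations of $[n]$ act transitively on the pairs. Therefore $\Delta(Y\mid Z):=\Delta(Y,Z)-\Delta(Z)$ is the average deficiency of $Y$ conditioned on $Z$, taken with respect to the values compatible with $Z$.

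Choose a maximal collection of $h$-matchings in $\cF$ such that no set occurs in two of them, and let $\cA$ be the family of sets that occur. Deleting $\cA$ from $\cF$ leaves no $h$-matching, so
$$L:=\log\left(\binom nk\Big/|\cA|\right)\leq\log(1/\eps).$$
There is a distribution of $(X,W)$ under which every $X_j$ is uniform on $\cA$: pick a random matching from the collection, order it randomly, and take any frame. Among all distributions with this property, choose one that maximizes $H(X,W)$, and put $E=\Delta(X,W)$. We use the maximality twice.

First, $W$ is a uniformly random frame for $X$, since otherwise resampling it would increase the entropy. All matchings have the same number of frames, and $X$ always lies in $\cF$. So
\begin{equation}\label{eq-count}
E=\Delta(X)\geq\log(1/\delta_h(\cF)).
\end{equation}

Second, keep $W$ and resample the sets $X_j$ independently, each from its conditional distribution given $W_j$. The new sets form a matching with frame $W$, and each of them is still uniform on $\cA$. Hence $H(X\mid W)\geq\sum_jH(X_j\mid W_j)$. With $Q_j=\Delta(X_j\mid W_j)$, this says
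\begin{equation}\label{eq-split}
E=\Delta(W)+\Delta(X\mid W)\leq \Delta(W)+Q_1+\dots+Q_h.
\end{equation}

Now fix $j$ and condition on the value of $X_j$. Give $W_j$ the label $0$ and the other parts the labels $1,\dots,m$. Assign to each element of $[n]\setminus X_j$ the letter $(l,b)$, where $l$ is the label of its part and $b=1$ exactly if it is covered by $X$. This identifies the pairs $(X,W)$ having the given $X_j$ with the arrangements $\omega$ of a fixed multiset of $n-k$ letters. The empirical distribution of this multiset is $\frac1{n-k}$-close to $\mu_{k/n}$, and $\frac{1}{n-k}\leq\frac2n\leq\frac\zeta2$. The words $\alpha(\omega)$, $\beta(\omega)$ and $\chi(\omega)$ encode $X$, $W$ and $W_j$, respectively. Since $W$ is a uniformly random frame, the probability of an arrangement depends only on its image under $\alpha$. Applying Lemma \ref{lem-words} and averaging over $X_j$, we obtain
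$$\Delta(W\mid X_j)+m\Delta(W_j\mid X_j)\leq(1-\gamma)\Delta(X,W\mid X_j)+K=(1-\gamma)(E-L)+K.$$
On the other hand, conditioning does not increase entropy and deficiencies are non-negative, so
\begin{align*}
\Delta(W\mid X_j)&=\Delta(W)+\Delta(X_j\mid W)-L\geq\Delta(W)+Q_j-L,\\
\Delta(W_j\mid X_j)&=\Delta(W_j)+Q_j-L\geq Q_j-L.
\end{align*}
Thus $\Delta(W)+hQ_j-hL\leq(1-\gamma)(E-L)+K$. Averaging over $j$ and using \eqref{eq-split} gives
$$E-hL\leq(1-\gamma)(E-L)+K,\qquad\text{that is,}\qquad E\leq\left(1+\frac m\gamma\right)L+\frac K\gamma.$$
Together with \eqref{eq-count}, this yields $\delta_h(\cF)\geq e^{-K/\gamma}\eps^{C_h(p)+\eta}$.
\end{proof}

Finding disjoint sets in the parts of a random partition is a familiar device, used for instance for sunflowers by Alweiss, Lovett, Wu and Zhang \cite{alwz}. The passage from a set to a random superset is also central in Lifshitz's work \cite{lifshitz}. The step from Lemma \ref{lem-letter} to Lemma \ref{lem-words} adapts the standard tensorization of strong data processing inequalities \cite{ag} to words with fixed letter counts. Our use of \eqref{eq-gibbs} is an instance of the duality between entropy inequalities and Brascamp-Lieb inequalities \cite{cce}.

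\section{Proof of Theorems \ref{thm4} and \ref{thm1}}\label{sect3}

The families in Theorem \ref{thm4} will be defined by prescribing the intersection with a small set. By a \emph{balanced partition} of $[ht]$ we mean an ordered partition $(x_1,\dots,x_h)$ into sets of size $t$.

The next lemma is known. For $h=2$, it is the extremal example for Bollob\'as' set-pair inequality \cite{bollobas}. For $h\geq 3$, it is a case of the construction of multicolored sum-free sets by the hashing method of Coppersmith and Winograd \cite{cw}; see Vrana and Christandl \cite{vc} and Lov\'asz and Sauermann \cite{ls}. We include a proof of the form that we need.

\begin{lem}\label{lem-partitions}
For fixed $h\geq 2$ and $t\to\infty$, there are $R=\binom{ht}{t}e^{-o(t)}$ balanced partitions $(x_{1,i},\dots,x_{h,i})$ of $[ht]$, for $1\leq i\leq R$, such that $(x_{1,i_1},\dots,x_{h,i_h})$ is a partition only if $i_1=\dots=i_h$.
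\end{lem}

\begin{proof}
The condition forces the sets $x_{1,i}$ to be distinct, so only the lower bound on $R$ needs proof. For $h=2$, take all balanced partitions. Now let $m=h-1\geq 2$, put $\rho=m^{mt/(m-1)}$, and choose a prime $M$ with $2h^h\rho\leq M\leq 4h^h\rho$. Behrend's construction \cite{behrend} (see also \cite{ruzsa}) gives a set $B$ of $M^{1-o(1)}$ positive integers less than $M/m$ in which $b_1+\dots+b_m=mb_h$ has only solutions with $b_1=\dots=b_h$. The same then holds modulo $M$.

Choose $r_1,\dots,r_{ht},u_1,\dots,u_m\in\F_M$ independently and uniformly at random. For $x\subseteq[ht]$, write $r(x)=\sum_{i\in x}r_i$, and define
$$\phi_j(x)=u_j+r(x)\quad\text{for }1\leq j\leq m,\qquad \phi_h(x)=\frac{u_1+\dots+u_m+r([ht]\setminus x)}{m}.$$
Say that a balanced partition $(x_1,\dots,x_h)$ \emph{survives} if $\phi_j(x_j)\in B$ for all $j$. We always have $\phi_1(x_1)+\dots+\phi_m(x_m)=m\phi_h(x_h)$. So the partition survives exactly if $\phi_1(x_1),\dots,\phi_m(x_m)$ equal a common element of $B$, and then $\phi_h(x_h)$ equals this element as well. This has probability $\theta=|B|/M^m$, even conditioned on $r_1,\dots,r_{ht}$.

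Let $Z_1$ be the number of surviving partitions. Let $Z_2$ be the number of ordered pairs $(x,x')$ of distinct surviving partitions with $x_j=x'_j$ for some $j$. For such a pair, the two common elements of $B$ agree, and so $r(x_l)=r(x_l')$ for all $l$.

Consider distinct balanced partitions $x$ and $x'$ with $x_j=x'_j$ for some $j$. Form a graph on $[h]$ by joining $l$ and $l'$ if $x_l\cap x'_{l'}\neq\emptyset$. Its components have sizes $m_1,\dots,m_a\leq m$. A combination $\sum_l\lambda_l(1_{x_l}-1_{x'_l})$ of indicator vectors vanishes exactly if $\lambda$ is constant on each component. Hence the equations $r(x_l)=r(x'_l)$ have rank $d=\sum_i(m_i-1)\geq 1$, and both partitions survive with probability at most $\theta M^{-d}$. Given $x$ and the components, the number of choices for $x'$ is at most
$$\prod_{i=1}^a m_i^{m_it}\leq\rho^{d},$$
because $y\log y/(y-1)$ is increasing for $y>1$. There are at most $h^h$ choices for the components, and $(\rho/M)^d\leq 1/(2h^h)$. Therefore $\E[Z_2]\leq\E[Z_1]/2$, and
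$$\E[Z_1-Z_2]\geq\frac\theta2\binom{ht}t\frac{(mt)!}{(t!)^m}=\binom{ht}te^{-o(t)}.$$
Here we used $\theta=m^{-mt}e^{-o(t)}$ and $(mt)!/(t!)^m=m^{mt}e^{-o(t)}$.

Fix an outcome in which $Z_1-Z_2$ is at least its expectation, and delete the first member of each pair counted by $Z_2$. No remaining partition shares its $j$-th part with another surviving partition, for any $j$. If $(x_{1,i_1},\dots,x_{h,i_h})$ is a partition assembled from the remaining ones, then it survives and shares its $j$-th part with the $i_j$-th partition. So it equals that partition for every $j$, which gives $i_1=\dots=i_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Take the partitions from Lemma \ref{lem-partitions}, and let $T=[ht+h]$ and $k=\lfloor pn\rfloor$. For $1\leq j\leq h$ and $1\leq i\leq R$, let $\cF_{j,i}$ consist of the $k$-subsets of $[n]$ whose intersection with $T$ is $x_{j,i}\cup\{ht+j\}$. These $hR$ classes are disjoint and have a common size $\sigma\binom nk$, where $\sigma\to p^{t+1}(1-p)^{m(t+1)}$ as $n\to\infty$. Let $\cF$ be their union.

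For each $i$, a uniformly random $h$-matching in $\cF_{1,i}\times\dots\times\cF_{h,i}$ has its $j$-th member uniform on $\cF_{j,i}$. By a union bound, at least $\sigma\binom nk$ sets must be deleted from these $h$ classes to destroy all such matchings. Hence $\eps_h(\cF)\geq R\sigma$. Since $\binom{ht}t=\exp(t\log h+mt\log(h/m)+o(t))$, for $n$ large in terms of $t$ we get
$$\eps_h(\cF)\geq\frac12Rp^{t+1}(1-p)^{m(t+1)}=\exp\bigl(-\Lambda_h(p)t+o(t)\bigr).$$

The members of an $h$-matching in $\cF$ contain distinct elements $ht+j$, and their intersections with $[ht]$ form a partition. By Lemma \ref{lem-partitions}, up to order they lie in $\cF_{1,i},\dots,\cF_{h,i}$ for a single $i$. A uniformly random $h$-matching induces a prescribed ordered partition of $T$ with probability tending to $p^{h(t+1)}$. So for large $n$,
$$\delta_h(\cF)\leq 2\,h!\,Rp^{h(t+1)}=\exp\left(-\Lambda_h(p)t-mt\log\frac{1-p}p+o(t)\right)=\exp\bigl(-C_h(p)\Lambda_h(p)t+o(t)\bigr).$$
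Now choose $t=\lfloor(1-\xi)\log(1/\eps)/\Lambda_h(p)\rfloor$ for a fixed $\xi$ with $0<\xi<\min(1,\eta/C_h(p))$. For small $\eps$, this gives $\eps_h(\cF)\geq\eps$ and $\delta_h(\cF)\leq\eps^{C_h(p)-\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For every $\eta>0$ and all sufficiently small $\eps$, Theorems \ref{thm3} and \ref{thm4} give
$$c\,\eps^{C_h(p)+\eta}\leq\delta_{h,p}(\eps)\leq\eps^{C_h(p)-\eta},$$
where $c>0$ does not depend on $\eps$. Hence $\log\delta_{h,p}(\eps)/\log\eps\to C_h(p)$ as $\eps\to 0$.
\end{proof}

Corollary \ref{coro2} is the case $h=2$ of Theorems \ref{thm3} and \ref{thm4}, since $\Lambda_2(p)=-\log(4p(1-p))$.

\end{document}
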